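# Quantum reduction factor from the logarithmic moment of the interference signal in an optical quantum random number generator

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the quantum entropy in the interference of laser pulses with random phase equals a logarithmic moment of the measured signal. The identity holds for any distribution of classical noise, provided that all interference fringes cross a common level. This condition can be checked from the signal itself, given only a bound on the classical offset. We turn the identity into an explicit extraction protocol that is secure for finite blocks against adaptive noise, untrusted visibility and quantum side information. When the condition holds, the protocol is asymptotically within $O(2^{-n/2})$ bits per pulse of the optimum for an $n$-bit converter. Its reduction factor tends to 1, whereas methods based on the min-entropy of a sample cannot go below $2-o(1)$. For a comparator we obtain a sharp bound that needs no noise model.

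## 1. Introduction

The interference of pulses from a gain-switched laser is one of the fastest entropy sources used in quantum random number generators (QRNGs). The detected signal also contains fluctuations of the laser power, of the visibility and of the electronics. These may be known to an adversary, so one has to decide what fraction of the raw bits is quantum.

Several answers have been proposed. Abellán et al. [1] estimated the min-entropy of the quantum contribution from second-order statistics. Mitchell et al. [2] distrusted every variable except the phase and bounded the average min-entropy by numerical optimization. Bounds on the predictability of a comparator bit were derived from calibrated noise levels in [3]. Min-entropy conditioned on Gaussian noise has been computed for vacuum fluctuations [4] and, recently, for correlated samples of a continuous-wave laser [5].

Shakhovoy et al. [6] proposed to read the answer from the probability density function (PDF) of the signal. Their quantum reduction factor $\Gamma$, the number of raw bits spent per output bit, is obtained from the broadening of this PDF. The method assumes Gaussian noise, constant visibility and known power fluctuations. The formula for $\Gamma$ is postulated, not derived from a security criterion. Its later version for an analog-to-digital converter (ADC) [7] is again built on the min-entropy of a sample, which captures only about half of the entropy of this signal (section 4).

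General tools for reaching the Shannon entropy are known, namely entropy accumulation [8] and probability estimation [9,10]. They require a function of the observed data that bounds the entropy for every admissible attack. To our knowledge, no tight function of this kind has been given for the interference of laser pulses.

In this work we find one. If $f$ is the measured PDF and $t$ is a level crossed by the interference fringe of every pulse, then the differential entropy of the signal $S$, given all the classical noise $\theta$, is

$$
h(S|\theta)=\ln\pi+\int f(x)\ln|x-t|\,dx. \tag{1}
$$

The mathematical input is classical: the logarithmic potential of the arcsine law is constant on its support [11,12]. Our contribution is to use this fact to measure the conditional entropy, to certify the crossing condition from the data, and to construct an estimator that stays valid when the condition fails.

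Section 2 states the model. Section 3 proves Eq. (1), and section 4 derives $\Gamma$ for an ADC and for a comparator. Section 5 gives the finite-size protocol. Longer proofs are in the Appendix.

## 2. Trusted and untrusted randomness

We write the signal, measured from a reference level $V_0$, as

$$
S=a+b\cos\Phi,\qquad a=s_1+s_2+\zeta-V_0,\qquad b=2\eta\sqrt{s_1s_2}. \tag{2}
$$

Here $s_1,s_2$ are the intensities from the two arms, $\eta$ is the visibility, and $\zeta$ is the electronic noise, including the response to earlier pulses. We call $\theta=(a,b)$ the *classical noise* and $[a-b,a+b]$ the *fringe* of the pulse. We make three assumptions.

1. **Phase.** Given the past of the device and the classical parameters of the current pulse, the density of $\Phi$ modulo $2\pi$ is at most $(1+\kappa)/2\pi$. For Gaussian phase diffusion of rms $\sigma$ one may take $\kappa=2\sum_{j\ge1}e^{-j^2\sigma^2/2}$, which is below $5.4\times10^{-9}$ for $\sigma\ge2\pi$.
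2. **Offset.** $|a|\le\delta$ for a known $\delta$. Nothing is assumed about $b\ge0$, so chirp and jitter are included.
3. **Digitization.** The ADC returns an overflow flag or one of $2^n$ codes $X$. Code $k$ occurs only if $S$ lies in a known interval $I_k$ of length $\Delta$. As in [2], these cells may overlap, which allows for signal-dependent digitization errors. The ADC is *ideal* if the cells are adjacent bins.

A *setting* $\mathsf s$ consists of $\theta$, the phase density and the response of the ADC, subject to these assumptions. Let $P_{\mathsf s}(k)$ be the resulting probability of code $k$. Each setting is chosen, before the phase is drawn, by a memory that may record the entire past and may be entangled with the adversary's register $E$. No signal goes from the device to $E$ during a block.

We take $E$ to be finite-dimensional and condition on any further classical data of the adversary. Let $\rho(x)$ be the subnormalized state of $E$ given the codes $x$ obtained so far. The model then says that

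$$
\rho(x)=\int\rho(x,d\mathsf s),\qquad \rho(xk)=\int P_{\mathsf s}(k)\,\rho(x,d\mathsf s), \tag{3}
$$

for some positive operator-valued measure $\rho(x,\cdot)$.

An extraction procedure maps $N$ codes and an independent public seed $Y$ to a string $Z$ of length $L\le nN$. It is *$\varepsilon$-secure* if the joint state of $Z,L,Y,E$ is within trace distance $\varepsilon$ of the state in which $Z$ is replaced by $L$ fresh uniform bits.

We call the noise *stationary* if the pairs $\theta_i$ are independent with a common compactly supported law, $\kappa=0$, and the digitizer is ideal. Suppose that the adversary knows such noise. Then every $\varepsilon$-secure procedure obeys

$$
\mathbb E L\,\ln2\le N\,H(X|\theta)+(1+\varepsilon nN)\ln2, \tag{4}
$$

where entropies are in nats. To see this, couple $Z$ to the ideal string $Z'$ so that they differ with probability at most $\varepsilon$. Then

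$$
\mathbb EL\,\ln2=H(Z'|L,Y,\theta^N)\le H(X^N|\theta^N)+H(Z'|Z,L),
$$

and Fano's inequality bounds the last term.

If the noise law is known, hashing attains the rate $H(X|\theta)$ asymptotically [13]. The operational value of the quantum reduction factor is therefore

$$
\Gamma=\frac{n\ln2}{H(X|\theta)}. \tag{5}
$$

The difficulty is that the noise law is not known. In sections 3 and 4 the noise is stationary. Section 5 treats the general model.

## 3. Logarithmic moment of the interference signal

For fixed $\theta$ with $b>0$, the signal has the arcsine density

$$
f_\theta(x)=\frac{1}{\pi\sqrt{b^2-(x-a)^2}}
$$

on the fringe. We write $\mathbb E_\theta$ for the average over a uniform phase. For an interval $J$ with center $m$ and half-length $\varrho$, put

$$
g_J(x)=\operatorname{arcosh}\max\{1,|x-m|/\varrho\},
$$

which vanishes on $J$. The logarithmic moment of one pulse is

$$
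U_\theta(t):=\mathbb E_\theta\ln|S-t|=\ln(b/2)+g_{[a-b,a+b]}(t). \tag{6}
$$

Indeed, if $z+1/z=2(t-a)/b$, then $|S-t|=(b/2)\,|e^{i\Phi}-z|\,|e^{i\Phi}-1/z|$. By Jensen's formula the mean of $\ln|e^{i\Phi}-z|$ is $\max\{0,\ln|z|\}$, and Eq. (6) follows.

To the right of the fringe, including the case $b=0$, we have

$$
\ln\frac{t-a}{2}\le U_\theta(t)\le\ln(t-a),\qquad U_\theta'(t)=\frac1{\sqrt{(t-a)^2-b^2}}\ge\frac1{t-a}. \tag{7}
$$

The same constant $\ln(b/2)$ appears in the entropy. Since $f_\theta(S)=1/(\pi b|\sin\Phi|)$ and the mean of $\ln|2\sin\Phi|$ is zero,

$$
-\mathbb E_\theta\ln f_\theta(S)=\ln(\pi b/2). \tag{8}
$$

Now average over the noise. The function $U(t)=\mathbb E\ln|S-t|=\mathbb E\,U_\theta(t)$ depends only on the measured distribution of $S$.

**Theorem 1.** *Let the noise be stationary, with any law.*

*(i) If almost every fringe contains the level $t$ and $b>0$ almost surely, then $h(S|\theta)=\ln\pi+U(t)$.*

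*(ii) Let $\delta\le t_1<t_2$. Then $U(t_1)\le U(t_2)$, with equality if and only if almost every fringe contains $[t_1,t_2]$.*

*Proof.* Part (i) follows by averaging Eqs. (6) and (8).

For (ii), recall that $a\le\delta$. On $[\delta,\infty)$ the function $U_\theta$ is therefore constant up to $a+b$ and strictly increasing afterwards. So $U_\theta(t_2)-U_\theta(t_1)\ge0$, with equality exactly when $a+b\ge t_2$. The mean $U(t_2)$ is finite, because $U_\theta(t_2)\ge\ln[(t_2-\delta)/2]$ and the noise is bounded. A nonnegative variable has zero mean only if it vanishes almost surely. Finally, $a-b\le t_1$ always holds. ∎

The equality $U(t_1)=U(t_2)$ thus proves that no pulses of low visibility are hidden in the data, and the common value gives the entropy.

The tolerance to noise is the largest possible. Suppose that the measured PDF is the arcsine density on $[-b_0,b_0]$. For every $\delta<b_0$, Theorem 1 certifies the full entropy $\ln(\pi b_0/2)$. For $\delta\ge b_0$ nothing can be certified, since the adversary can set $b=0$ and produce the same PDF with the offset alone.

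The PDF does not determine the noise law itself, and the logarithm is exceptional in this respect.

**Proposition 1.** *Let $u(a,b)$ be continuous on an open rectangle in the half-plane $b>0$. Suppose that, among noise laws supported in this rectangle, $\mathbb E\,u(\theta)$ is determined by the PDF. Then, in the sense of distributions,*

$$
u_{aa}=u_{bb}+u_b/b. \tag{9}
$$

*In particular, if $u$ depends only on $b$, then $u=C_1+C_2\ln b$.*

The proof is in Appendix A. For example, $\mathbb E\,b^2$ cannot be recovered from the PDF, so estimates based on the variance need a separate calibration of the noise.

## 4. Quantum reduction factor

We first consider an ideal ADC of step $\Delta$ whose range contains the signal. For each pulse with $b\ge\Delta$,

$$
\ln\frac{\pi b}{2\Delta}\le H(X|\theta=(a,b))\le\ln\frac{\pi b}{2\Delta}+2\sqrt{\frac\Delta b}. \tag{10}
$$

The lower bound follows from Eq. (8), because the differential entropy within a bin is at most $\ln\Delta$. The upper bound is proved in Appendix B. If $U(t_1)=U(t_2)$, then Theorem 1 gives $b\ge t_2-\delta$ and $\mathbb E\ln(b/2)=U(t_1)$. Averaging Eq. (10) yields the following result.

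**Theorem 2.** *Let $\delta\le t_1<t_2$, $U(t_1)=U(t_2)$ and $\Delta\le t_2-\delta$. Then every stationary noise that is consistent with the measured PDF satisfies*

$$
\Gamma=\frac{n\ln2}{\ln(\pi/\Delta)+U(t_1)+e},\qquad 0\le e\le2\sqrt{\frac{\Delta}{t_2-\delta}}. \tag{11}
$$

For a fixed ADC range $R=2^n\Delta$, the term $e$ is $O(2^{-n/2})$, and $\Gamma\to1$ as $n$ grows.

The min-entropy of a sample behaves differently. The top segment of the fringe, of length $\Delta$, has probability

$$
\pi^{-1}\arccos(1-\Delta/b)\ge\pi^{-1}\sqrt{2\Delta/b}, \tag{12}
$$

and it overlaps at most two bins. Since $b\le R/2$, the min-entropy given $\theta$ is at most $\frac n2\ln2+\ln\pi$. Every method that extracts at this rate, including those of [1,2,7], therefore has $\Gamma\ge2-o(1)$, even without classical noise.

We now turn to a comparator with threshold at $S=0$, as used in [6]. Its output $B$ equals 1 with probability $\frac12+\varphi/\pi$, where $\sin\varphi=a/b$. Let $h_2$ denote the binary entropy.

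The function $h_2(\frac12+\varphi/\pi)$ violates Eq. (9): on the line $a=0$ it is constant, while its second derivative in $a$ is negative. So the PDF does not determine $H(B|\theta)$ in general, and we look for a bound. In place of the broadening factor of [6], we use the dimensionless quantity

$$
D=\ln[2\pi f(0)]+U(0). \tag{13}
$$

**Theorem 3.** *Let the noise be stationary, and let almost every fringe contain a fixed neighborhood of the threshold. Then $D\ge0$ and*

$$
H(B|\theta)\ge h_2\!\left(\frac12+\frac{\arccos e^{-D}}{\pi}\right)\ge\ln2-\frac{4D}{\pi^2}. \tag{14}
$$

*For each value of $D$, the first bound is attained by a noise with constant $b$ and $a=\pm a_0$.*

The hypothesis can be certified by applying Theorem 1(ii) to $S$ and to $-S$.

*Proof.* The density $f$ is continuous near 0, and $f(0)=\mathbb E\,[1/(\pi b\cos\varphi)]$. Also $U(0)=\mathbb E\ln(b/2)$. By concavity of the logarithm,

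$$
D\ge\mathbb E\,y\ge0,\qquad y=-\ln\cos\varphi .
$$

Define $K(y)=\ln2-h_2(\frac12+|\varphi|/\pi)$. Appendix C shows that $K$ is increasing and concave, with $K(0)=0$ and $K'(0)=4/\pi^2$. Hence

$$
\ln2-H(B|\theta)=\mathbb E K(y)\le K(\mathbb Ey)\le K(D)\le4D/\pi^2 .
$$

If $b$ and $|a|$ are constant, both uses of concavity inside an expectation are equalities. Then $D=-\ln\cos\varphi$, which takes every nonnegative value as $a_0$ varies. ∎

For $D<1.7$ this gives $\Gamma\le1/(1-0.585D)$.

To compare with [6], take constant $b$ and equiprobable offsets $\pm a_0$. The definition in [6] is $\Gamma=1/(2+\log_2p)$, where $p$ is the probability of the lower half of the noise-free fringe. Here

$$
p=\frac12-\frac{\arccos(1-a_0/b)}{2\pi},
$$

so that definition gives $\Gamma-1$ of order $\sqrt{a_0/b}$. Equation (14) gives the true order, $(a_0/b)^2$. At $a_0/b=0.05$ the two values of $\Gamma$ are about 1.18 and 1.0007.

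## 5. QRNG implementation

A real device has a finite block of codes, its noise may have memory, and the test $U(t_1)=U(t_2)$ is never passed exactly. We therefore combine the estimate and the test into a single score for each code.

Choose a width $w>2\Delta$ and set

$$
r=\delta+2\Delta,\qquad J_1=[r,r+w],\qquad J_2=[r+w,r+2w].
$$

Let $R$ be the length of an interval that contains $J_1$, $J_2$ and all the cells. Define

$$
\lambda=\frac{\ln[\pi(2r+w)/\Delta]}{\ln[1+w/(2r+w)]},\qquad
\psi(x)=\ln\frac{\pi w}{4}+(1+\lambda)\,g_{J_1}(x)-\lambda\,g_{J_2}(x). \tag{15}
$$

The score of code $k$ is

$$
c_k=-\ln\int_{I_k}e^{-\psi(x)}\,dx. \tag{16}
$$

The key property of $\psi$ is that it returns the entropy of a strong pulse and does not overrate a weak one.

**Lemma 1.** *For all $|a|\le r$ and $b\ge0$,*

$$
\mathbb E_\theta\psi(S)\le\max\{\ln(\pi b/2),\ \ln\Delta\}. \tag{17}
$$

*If $a+b\ge r+2w$, then $\mathbb E_\theta\psi(S)=\ln(\pi b/2)$.*

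*Proof.* Let $\langle\cdot\rangle$ denote the average over $t$ with the arcsine law on $J_1$. By Eq. (6),

$$
\psi(x)=\ln\pi+\big\langle(1+\lambda)\ln|x-t|-\lambda\ln|x-t-w|\big\rangle .
$$

Exchanging the two averages gives

$$
\mathbb E_\theta\psi(S)=\ln\pi+\big\langle U_\theta(t)-\lambda\,[U_\theta(t+w)-U_\theta(t)]\big\rangle . \tag{18}
$$

Every $t\in J_1$ satisfies $t\ge a$, so there are two cases.

If $t\le a+b$, the averaged expression is at most $\ln(b/2)$, with equality when $t+w\le a+b$.

If $t>a+b$, we use $t-a\le2r+w$ in Eq. (7). This gives

$$
U_\theta(t)\le\ln(2r+w),\qquad U_\theta(t+w)-U_\theta(t)\ge\ln\Big(1+\frac{w}{2r+w}\Big).
$$

By the choice of $\lambda$, the averaged expression is then at most $\ln(\Delta/\pi)$. ∎

Put

$$
\Omega=\ln(4R/w)+3.6\lambda,\qquad v=2+\Omega^2/4 .
$$

Appendix D converts Lemma 1 into the following inequality for the codes. It makes $e^{\beta c_k}$, after normalization, a probability estimation factor in the sense of [9,10].

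**Lemma 2.** *Let $0<\beta\le1/4$ and $\alpha=1+\beta$. For every setting $\mathsf s$,*

$$
\sum_k e^{\beta c_k}P_{\mathsf s}(k)^\alpha\le C:=(1+\kappa)^\alpha e^{\beta^2v}. \tag{19}
$$

*The sum excludes the overflow flag.*

The protocol fixes $N$, $w$, $\beta$ and $\varepsilon$ in advance. It records $N$ codes and computes

$$
T=\sum_{i=1}^Nc_{X_i}-N\Big(\beta v+\frac{\alpha\kappa}{\beta}\Big)-\frac\alpha\beta\ln\frac1\varepsilon-\ln(nN). \tag{20}
$$

If an overflow occurred or $T<0$, it outputs nothing. Otherwise it multiplies the $nN$ raw bits by a uniformly random Toeplitz matrix with

$$
L=\min\{nN,\lfloor T/\ln2\rfloor\}
$$

rows. The entropy estimate costs one table lookup and one addition per pulse.

**Theorem 4.**

*(i) The protocol is $\varepsilon$-secure against every adversary in the model of section 2.*

*(ii) A pulse with uniform phase, no overflow and $a+b\ge r+2w$ has mean score at least $\ln(\pi b/2\Delta)-\xi$, where*

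$$
\xi=(1+\lambda)\ln\Big(1+\frac{2\Delta}w\Big)-\lambda\ln\Big(1-\frac{2\Delta}w\Big). \tag{21}
$$

*(iii) Let the noise be stationary, with all pulses as in (ii), and take $\beta=N^{-1/2}$ and $\varepsilon=1/N$. Then, with probability tending to one,*

$$
\frac{L\ln2}{N}\ge H(X|\theta)-\xi-\sqrt{\frac{2\Delta}w}-o(1). \tag{22}
$$

Parts (i) and (ii) are proved in Appendices E and F. Part (iii) follows from (ii), the law of large numbers and the upper bound in Eq. (10), since $b\ge2w$.

For fixed $R$, $\delta$ and $w$ we have $\lambda=O(n)$, so the gap in Eq. (22) is $O(2^{-n/2})$. By Eq. (4), no procedure can do better by more than this gap, even one that knows the noise law. The same table of scores achieves this for all such laws. If the fringes extend beyond $\delta$ by any fixed margin, the condition in (ii) holds for small $w$ and large $n$. Pulses that violate the condition lower the output length but do not affect security.

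Unbounded noise, such as Gaussian noise, is also covered. Suppose that some $|a_i|$ in the block exceeds $\delta$ with probability at most $p_0$. Clipping the offsets changes both the real and the ideal state by at most $p_0$. The protocol is therefore $(\varepsilon+2p_0)$-secure.

As an example, take an ideal ADC with range $[-128,128]$, and let

$$
\delta=8,\quad w=44,\quad N=10^9,\quad \beta=10^{-5},\quad \varepsilon=10^{-10},\quad \kappa=5.4\times10^{-9}.
$$

Suppose that the device happens to have $110\le b\le120$, which the protocol does not assume. For $n=8$ we have $\lambda\approx10.14$, $\xi<0.967$ and $\Omega<39.7$. The mean score is at least 4.18 nats, and the deduction in Eq. (20) is below 0.007 nats per pulse. The scores lie in an interval of length $\Omega$ (Appendix D). By the Azuma–Hoeffding inequality [14], their average falls short of its mean by less than 0.005 nats, except with probability $10^{-10}$.

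Table 1 gives the resulting rate, together with that for $n=12$, where $\lambda\approx14.62$ and $\xi<0.086$.

**Table 1.** Bits per pulse, obtained by substitution into the formulas above. The last two columns refer to the noise-free member of the class, $a=0$ and $b=110$, whose fringe ends at a bin edge.

| $n$ | This protocol, whole class | Any min-entropy method, Eq. (12) | Any method, Eqs. (4) and (10) |
|---|---|---|---|
| 8 | $\ge6.0$ | $\le4.6$ | $\le7.8$ |
| 12 | $\ge11.2$ | $\le6.6$ | $\le11.6$ |

We use hashing instead of the two-comparator extractor of [6], because discarding the samples with $|S|<V$ does not remove the classical noise. For an offset $0<a<b-V$, a retained 1 is more probable than a retained 0 by

$$
\frac1\pi\Big(\arcsin\frac{V+a}{b}-\arcsin\frac{V-a}{b}\Big)>0 .
$$

## Conclusions

We have shown that the quantum entropy of the interference signal is a logarithmic moment of its PDF whenever the fringes cross a common level. Given a bound on the offset, the same moment certifies this condition. The result replaces the Gaussian estimate of the quantum reduction factor by an operational value. It also gives an explicit finite-size protocol that is asymptotically optimal and, at high resolution, doubles the rate of min-entropy methods.

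The results are theoretical. They rely on a trusted phase, a bound on the offset, known ADC cells and a seed for hashing. The comparator bound is proved for stationary noise only. When many fringes stay within the offset bound, the protocol remains secure, but we do not claim that its rate is optimal.

## Appendix

### A. Proof of Proposition 1

The characteristic function of $S$ given $\theta$ is $e^{ika}J_0(kb)$, where $J_0$ is the Bessel function. It solves Eq. (9), which is the Euler–Poisson–Darboux equation.

For a smooth test function $\chi$ supported in the rectangle, put

$$
d\nu=[\chi_{aa}-\chi_{bb}+(\chi/b)_b]\,da\,db .
$$

Integration by parts gives $\int e^{ika}J_0(kb)\,d\nu=0$ for all $k$, including $k=0$. If $\nu\ne0$, its normalized positive and negative parts are therefore two noise laws with the same PDF. Hence $\int u\,d\nu=0$, which is Eq. (9). If $u=u(b)$, the equation reads $(bu')'=0$.

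### B. Upper bound in Eq. (10)

Let $q_k$ be the probability of bin $k$ under the arcsine law with parameters $(a,b+\Delta)$. Put $y=|S-a|$. The bin containing $S$ lies inside this wider fringe, at distance at least $(y-\Delta)_+$ from $a$. For $\Delta\le b$ and $y\le b$,

$$
(b+\Delta)^2-(y-\Delta)_+^2\le b^2-y^2+4b\Delta .
$$

Consequently,

$$
q_X\ge\frac{\Delta}{\pi b\sqrt{\sin^2\Phi+c^2}},\qquad c=2\sqrt{\Delta/b}.
$$

Applying Eq. (6) to $\sin^2\Phi+c^2=\frac12+c^2-\frac12\cos2\Phi$ gives

$$
\tfrac12\,\mathbb E\ln(\sin^2\Phi+c^2)=\operatorname{arsinh}c-\ln2 .
$$

By Gibbs' inequality, the entropy is at most $-\mathbb E_\theta\ln q_X\le\ln(\pi b/2\Delta)+c$.

### C. Concavity of $K$

With $z=2|\varphi|/\pi$, differentiation gives

$$
K'(y)=\frac2\pi\,\frac{\operatorname{artanh}z}{\tan(\pi z/2)}>0,\qquad K'(0)=\frac4{\pi^2}.
$$

We use the series

$$
\operatorname{artanh}z=\sum_{k\ge1}\frac{z^{2k-1}}{2k-1},\qquad \tan\frac{\pi z}2=\frac4\pi\sum_{k\ge1}\Lambda_kz^{2k-1},\qquad\Lambda_k=\sum_{j\ge1,\ j\text{ odd}}j^{-2k}.
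$$

Up to a positive constant, $1/K'$ is the mean of $(2k-1)\Lambda_k$ with weights proportional to $z^{2k-1}/(2k-1)$.

Since $1<\Lambda_k\le1+1/(2k-1)$, we have $2k-1<(2k-1)\Lambda_k\le2k$, so this sequence increases with $k$. The derivative of its mean with respect to $\ln z$ is its covariance with $2k-1$, which is positive. Hence $K'$ decreases.

### D. Proof of Lemma 2

We first bound the range of $\psi$. The function $g_{J_1}(x)$ equals $\operatorname{arcosh}(1+2d/w)$, where $d$ is the distance from $x$ to $J_1$. This is increasing and concave in $d$ and vanishes at $d=0$. As $J_2$ is the translate of $J_1$ by $w$, it follows that

$$
|g_{J_1}-g_{J_2}|\le\operatorname{arcosh}3<1.8 .
$$

Thus $\psi\ge\psi_-:=\ln(\pi w/4)-1.8\lambda$ everywhere. On the cells, $g_{J_1}\le\ln(4R/w)$, so there $\psi\le\psi_-+\Omega$.

*Case $b<2\Delta/\pi$.* Every cell that meets the fringe lies in $[-r,r]$. Lemma 1 with $b=0$ shows that $\psi\le\ln\Delta$ on this interval. Hence $c_k\le0$ for every code that can occur, and the sum in Eq. (19) is at most 1.

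*Case $b\ge2\Delta/\pi$.* Let $f_k$ be the joint density of $S$ and the event $X=k$. It is supported in $I_k$, and $\sum_kf_k\le(1+\kappa)f_\theta$. Hölder's inequality gives

$$
P_{\mathsf s}(k)^\alpha\le\Big(\int f_k^\alpha e^{\beta\psi}dx\Big)\Big(\int_{I_k}e^{-\psi}dx\Big)^\beta .
$$

Put $\bar\psi=\min\{\psi,\psi_-+\Omega\}$, which equals $\psi$ on the cells. Using $\sum_kf_k^\alpha\le(\sum_kf_k)^\alpha$, we obtain

$$
\sum_ke^{\beta c_k}P_{\mathsf s}(k)^\alpha\le(1+\kappa)^\alpha\,\mathbb E_\theta\big[f_\theta(S)e^{\bar\psi(S)}\big]^\beta .
$$

Lemma 1 gives $\mathbb E_\theta\bar\psi\le\ln(\pi b/2)$. Therefore

$$
f_\theta(S)e^{\bar\psi(S)}\le\frac{e^{W}}{|2\sin\Phi|},\qquad W=\bar\psi(S)-\mathbb E_\theta\bar\psi .
$$

Hoeffding's lemma [14] gives $\mathbb E_\theta e^{2\beta W}\le e^{\beta^2\Omega^2/2}$.

For $0<s\le1/2$, the beta integral gives $\mathbb E|2\sin\Phi|^{-s}=(-s)!/[(-s/2)!]^2$. The Taylor series of the logarithm of this expression is

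$$
\sum_{j\ge2}\big(1-2^{-j}+3^{-j}-\cdots\big)\frac{s^j}{j}\le\frac{s^2}{2(1-s)}\le s^2 .
$$

Take $s=2\beta$. The Cauchy–Schwarz inequality then bounds the expectation by $e^{\beta^2\Omega^2/4+2\beta^2}=e^{\beta^2v}$.

### E. Proof of Theorem 4(i)

The argument follows quantum probability estimation [10]; for variable-length security see also [15]. We use three published results.

- The Araki–Lieb–Thirring inequality [16]: for $A,\tau\ge0$ and $\alpha\ge1$, $\operatorname{tr}(\tau^{1/2}A\tau^{1/2})^\alpha\le\operatorname{tr}(\tau^\alpha A^\alpha)$.
- The operator Jensen inequality [17]: for a normalized positive operator-valued measure $M$, a bounded function $p\ge0$ and $1\le\alpha\le2$, $(\int p\,dM)^\alpha\le\int p^\alpha dM$.
- Dupuis' theorem [18]. Let $1<\alpha\le2$, and let a classical string $x$ be accompanied by states $\rho(x)$ supported in the support of a state $\sigma$. Hash $x$ to $\ell$ bits by a family with collision probability $2^{-\ell}$, such as random Toeplitz matrices. Then the mean trace distance from the ideal state is at most

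$$
\Big[2^{\beta\ell}\sum_x\operatorname{tr}\tau(x)^\alpha\Big]^{1/\alpha},\qquad\tau(x)=\sigma^{-\beta/2\alpha}\rho(x)\,\sigma^{-\beta/2\alpha}. \tag{23}
$$

We have dropped a prefactor $2^{2/\alpha-2}\le1$. Both sides are homogeneous in $\rho$, so the bound also holds for subnormalized states.

Take $\sigma=\rho_E$, the marginal state of the adversary. For the empty string, $\tau=\rho_E^{1/\alpha}$ and $\operatorname{tr}\tau^\alpha=1$.

Fix a prefix $x$ and write $\tau=\tau(x)$. By Eq. (3), there is a normalized positive operator-valued measure $M$ on the support of $\tau$ such that

$$
\tau(xk)=\tau^{1/2}\Big(\int P_{\mathsf s}(k)\,M(d\mathsf s)\Big)\tau^{1/2}.
$$

The first two results and Lemma 2 give

$$
\sum_ke^{\beta c_k}\operatorname{tr}\tau(xk)^\alpha\le\operatorname{tr}\Big[\tau^\alpha\int\sum_ke^{\beta c_k}P_{\mathsf s}(k)^\alpha\,M(d\mathsf s)\Big]\le C\operatorname{tr}\tau^\alpha .
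$$

For a block $x$ without overflow, put

$$
q(x)=C^{-N}e^{\beta\sum_ic_{x_i}}\operatorname{tr}\tau(x)^\alpha .
$$

Induction on the length of the prefix shows that $\sum_xq(x)\le1$. Let $q_\ell$ be the sum of $q(x)$ over the blocks with output length $\ell$.

For a block with $\ell\ge1$, Eq. (20) implies

$$
2^{\beta\ell}\le C^{-N}e^{\beta\sum_ic_{x_i}}\,\varepsilon^\alpha(nN)^{-\beta}.
$$

By Eq. (23), the blocks of output length $\ell$ contribute at most $\varepsilon(nN)^{-\beta/\alpha}q_\ell^{1/\alpha}$ to the trace distance. Length zero contributes nothing. Hölder's inequality gives $\sum_{\ell=1}^{nN}q_\ell^{1/\alpha}\le(nN)^{\beta/\alpha}$, so the total is at most $\varepsilon$.

### F. Proof of Theorem 4(ii)

Let $J_1^+$ be $J_1$ extended by $\Delta$ at each end, and let $J_2^-$ be $J_2$ shortened by $\Delta$ at each end. For $y\ge\varrho+\Delta$ one has $(y-\Delta)/\varrho\ge y/(\varrho+\Delta)$. Using this with $\varrho=w/2$ and with $\varrho=w/2-\Delta$, we find that for $|x-S|\le\Delta$,

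$$
g_{J_1}(x)\ge g_{J_1^+}(S),\qquad g_{J_2}(x)\le g_{J_2^-}(S).
$$

Since $c_X\ge\min_{I_X}\psi-\ln\Delta$, it follows that

$$
c_X\ge\ln\frac{\pi w}{4\Delta}+(1+\lambda)\,g_{J_1^+}(S)-\lambda\,g_{J_2^-}(S).
$$

Apply Eq. (6) twice and exchange the averages, as in Eq. (18). For any interval $J$ this gives $\mathbb E_\theta\,g_J(S)\ge\ln(2b/|J|)$, with equality if the fringe contains $J$. The fringe contains $J_2^-$, so

$$
\mathbb E_\theta c_X\ge\ln\frac{\pi w}{4\Delta}+(1+\lambda)\ln\frac{2b}{w+2\Delta}-\lambda\ln\frac{2b}{w-2\Delta}=\ln\frac{\pi b}{2\Delta}-\xi .
$$

## References

1. C. Abellán et al., "Ultra-fast quantum randomness generation by accelerated phase diffusion in a pulsed laser diode," Opt. Express **22**, 1645 (2014).
2. M. W. Mitchell, C. Abellan, and W. Amaya, "Strong experimental guarantees in ultrafast quantum random number generation," Phys. Rev. A **91**, 012314 (2015).
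3. C. Abellan, W. Amaya, D. Mitrani, V. Pruneri, and M. W. Mitchell, "Generation of fresh and pure random numbers for loophole-free Bell tests," Phys. Rev. Lett. **115**, 250403 (2015).
4. J. Y. Haw et al., "Maximization of extractable randomness in a quantum random-number generator," Phys. Rev. Applied **3**, 054004 (2015).
5. Y. Gao et al., "Security evaluation of laser-phase-noise quantum random number generators with intrinsic correlations," arXiv:2607.13521 (2026).
6. R. Shakhovoy, D. Sych, V. Sharoglazova, A. Udaltsov, A. Fedorov, and Y. Kurochkin, "Quantum noise extraction from the interference of laser pulses in optical quantum random number generator," arXiv:1910.00219 (2019).
7. R. Shakhovoy, "Digitization of a random signal from the interference of laser pulses," arXiv:2306.11361 (2023).
8. F. Dupuis, O. Fawzi, and R. Renner, "Entropy accumulation," Commun. Math. Phys. **379**, 867 (2020).
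9. Y. Zhang, E. Knill, and P. Bierhorst, "Certifying quantum randomness by probability estimation," Phys. Rev. A **98**, 040304 (2018).
10. Y. Zhang, H. Fu, and E. Knill, "Efficient randomness certification by quantum probability estimation," Phys. Rev. Research **2**, 013016 (2020).
11. E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, 1997).
12. K. M. Schmidt and A. Zhigljavsky, "A characterization of the arcsine distribution," Stat. Probab. Lett. **79**, 2451 (2009).
13. R. Renner, "Security of quantum key distribution," Ph.D. thesis, ETH Zürich (2005).
14. W. Hoeffding, "Probability inequalities for sums of bounded random variables," J. Am. Stat. Assoc. **58**, 13 (1963).
15. D. Tupkary, E. Y.-Z. Tan, and N. Lütkenhaus, "Security proof for variable-length quantum key distribution," Phys. Rev. Research **6**, 023002 (2024).
16. H. Araki, "On an inequality of Lieb and Thirring," Lett. Math. Phys. **19**, 167 (1990).
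17. M.-D. Choi, "A Schwarz inequality for positive linear maps on C*-algebras," Illinois J. Math. **18**, 565 (1974).
18. F. Dupuis, "Privacy amplification and decoupling without smoothing," arXiv:2105.05342 (2021), main theorem.
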